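\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}
  \newtheorem{prop}{Proposition}
\theoremstyle{definition}
  \newtheorem*{rem}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\CA}{\mathcal{CA}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Periods of current algebras and homology of loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the integration of the current algebras $\CA(M,D_p\g)$, which Alekseev and \v Severa assign to a manifold $M$ and an invariant polynomial $p$ of degree $n$ on a Lie algebra $\g$. They described the corresponding central extension of groups when $M$ is the sphere $S^{2n-3}$. We describe it for every manifold. For closed $M$ we give a necessary and sufficient condition for integrability to an extension of Lie groups.

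The second set of results determines the optimal quantization condition on $p$ for every compact simple Lie group $G$. The periods of the extension, taken over all $M$, are exactly $n-1$ times the periods of the transgression of $p$ to the loop group $\Omega G$. There are three exceptions in types $E_6$ and $E_7$ and one series in type $D$, and we compute these too. Closed oriented manifolds of dimension $2n-3$, which give extensions by a circle, realize all these periods except in six cases. In those cases they realize a subgroup of index $3$ or $15$.

The main tool is a theorem on simply connected loop spaces with torsion-free even homology: every primitive integral homology class of such a space is a suspension.
\end{abstract}
\maketitle

\section{Introduction}

We address two questions about higher-dimensional current algebras: which groups integrate them, and for which values of the level these groups exist.

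Let $G$ be a connected Lie group with Lie algebra $\g$, and let $p\in (S^n\g^*)^\g$ with $n\geq 2$. Alekseev and \v Severa \cite{AS} constructed differential graded Lie algebras (DGLAs) $D\g$ and $D_p\g$ and, for every manifold $M$, a central extension of current algebras
\begin{equation}\label{eq:alg}
0\to \z_M\to \CA(M,D_p\g)\to\CA(M,D\g)\to 0,
\end{equation}
where $\z_M=\Omega^{2n-3}(M)/d\Omega^{2n-4}(M)$.
For $n=2$ and $M=S^1$ this is an affine Lie algebra. In general, it maps to the Faddeev-Mickelsson-Shatashvili current algebra. They also defined groups of paths $\widetilde{D_pG}(M)$ and $\widetilde{DG}(M)$. Their integration theorem \cite[\S 7.2]{AS} says that for $M=S^{2n-3}$ the first group is a central extension of the second. The kernel is $\R$ modulo the spherical periods of the transgression $\eta_p\in\Omega^{2n-1}(G)$ of $p$.

Our first result removes the restriction on $M$. For every manifold there is a central extension
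$$
1\to \z_M/\Pi_M(p)\to\widetilde{D_pG}(M)\to\widetilde{DG}(M)\to 1,
$$
where $\Pi_M(p)\subset H^{2n-3}(M,\R)$ consists of the pull-backs of the double transgression of $\eta_p$ under maps $M\to\Omega^2G$ (see Theorem \ref{thm:ext}). For closed $M$ and a discrete subgroup $\Gamma\subset\z_M$, the extension \eqref{eq:alg} integrates to an extension of Lie groups with kernel $\z_M/\Gamma$ if and only if $\Pi_M(p)\subset\Gamma$ (see Theorem \ref{thm:lie}). This part relies on Neeb's theory of central extensions \cite{N}. For quadratic $p$ and the algebra $C^\infty(M,\g)$, the corresponding results are due to Pressley and Segal \cite{PS}, Losev, Moore, Nekrasov and Shatashvili \cite{LMNS}, Maier and Neeb \cite{MN}, and Vizman \cite{V}.

For $n=2$, a level which works for the circle works for all manifolds. In higher degrees the sphere no longer plays this role. For $G=SU(N)$ and the Chern class $p=c_n$, the sphere has periods $(n-1)!\,\Z$, whereas $S^1\times\CP^{n-2}$ has periods $(n-1)\Z$. Integrality of $\eta_p$ is sufficient for all $M$, but it is not necessary. To find the exact condition we introduce two subgroups of $\R$:
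\begin{itemize}
\item $\Pi(p)$ consists of all periods of classes in $\Pi_M(p)$, for all closed $M$;
\item $\Pi^{\ori}(p)$ is the union of the groups $\Pi_M(p)\subset\R$, for all closed connected oriented $M$ of dimension $2n-3$.
\end{itemize}
Thus $\Pi(p)\subset\Z$ if and only if, for every closed $M$, \eqref{eq:alg} integrates to an extension by $(2n-3)$-forms modulo closed forms with integral periods. Similarly, $\Pi^{\ori}(p)\subset\Z$ if and only if it integrates to an extension by $\R/\Z$ for every closed connected oriented $M$ of dimension $2n-3$.

Our main result is the computation of these two groups (see Theorems \ref{thm:all} and \ref{thm:or}). The problem reduces to $G$ compact, simple and simply connected. Let $\Lambda(p)$ be the group of periods of the transgression of $\eta_p$ to $\Omega G$. By a theorem of Bott, it is given by an explicit formula in terms of the root system. It vanishes unless $n$ is the degree of a generator of $(S\g^*)^\g$. We prove that
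$$
\Pi(p)=d\,\Lambda(p),\qquad \Pi^{\ori}(p)=d^{\ori}\Lambda(p),
$$
where $d=d^{\ori}=n-1$ for the classical groups, and for the exceptional groups the values are as follows.
\begin{center}\small
\begin{tabular}{c|l|l|l}
$G$ & $n$ & $d$ & $d^{\ori}$\\ \hline
$G_2$ & $2,6$ & $1,5$ & $1,15$\\
$F_4$ & $2,6,8,12$ & $1,5,7,11$ & $1,5,7,33$\\
$E_6$ & $2,5,6,8,9,12$ & $1,2,5,7,4,11$ & $1,2,5,7,4,33$\\
$E_7$ & $2,6,8,10,12,14,18$ & $1,5,7,3,11,13,17$ & $1,5,7,3,11,13,51$\\
$E_8$ & $2,8,12,14,18,20,24,30$ & $1,7,11,13,17,19,23,29$ & $1,7,11,13,17,19,69,435$
\end{tabular}
\end{center}
One series needs a correction: for $G=\Spin(2n)$, both groups acquire one more generator, the value of $p$ on the tangent bundle of $S^{2n}$.

The use of primitive classes of $H_*(\Omega G,\Z)$ to bound spherical periods goes back to Bott \cite{Bott}. He computed this Hopf algebra for the unitary and orthogonal groups and for $G_2$, and Watanabe \cite{W} computed it for $F_4$. For spheres the bound is in general not sharp. We show that it becomes sharp once all manifolds are allowed (see Theorem \ref{thm:susp}). The proof is built on Browder's method of infinite implications \cite{Br1}. A related collapse theorem with coefficients in a prime field is due to Lin \cite{Lin}.

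As in the theorem of \cite{AS}, our groups cover the identity component of the current group, and we do not consider the other components. We also do not compute $\Pi_M(p)$ for each individual $M$, except for $G=SU(N)$ and $\dim M=2n-3$.

The paper is organized in four further Sections. In Section 2, we construct the central extensions. In Section 3, we prove the theorem on primitive classes. In Section 4, we compute $\Pi(p)$, and in Section 5 we compute $\Pi^{\ori}(p)$.

\section{Groups integrating $\CA(M,D_p\g)$ for arbitrary $M$}

In this Section, $G$ is any connected Lie group. We recall the constructions of \cite{AS} and reduce the integration problem to the study of $\Pi_M(p)$.

\subsection{The groups $DG(M)$ and $D_pG(M)$}
For a DGLA $A$, the current algebra $\CA(M,A)$ is the quotient of $(\Omega(M)\otimes A)^{-1}$ by exact elements, with bracket $\{a,b\}=[a,db]$. The differential maps it to the Lie algebra $\SA(M,A)$ of closed elements of degree zero. This map is an isomorphism if $A$ is acyclic.

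The DGLA $D\g$ is the semi-direct sum of $\g$ and the free graded Lie algebra $D\g^{<0}$ on $\bigoplus_{k\geq1}S^k\g$, with $S^k\g$ in degree $1-2k$. Its differential takes values in $\g+[D\g,D\g]$. Both $D\g$ and the kernel $J$ of its projection to the cone $C\g$ are acyclic \cite[\S 3]{AS}. We view $p$ as a linear functional on $D\g$ which vanishes on $\g$, on brackets, and on $S^k\g$ for $k\neq n$. Then $D_p\g=D\g\oplus\R c$, where $c$ is central of degree $2-2n$ and the differential is $d_pa=da+p(a)c$.

Let $N$ be a manifold, possibly with corners, and put $G(N)=C^\infty(N,G)$. The expressions $k=e^ug$ with $u\in(\Omega(N)\otimes D\g^{<0})^0$ and $g\in G(N)$ form a group, and $DG(N)$ is the subgroup defined by $k^{-1}dk=0$. The group $D_pG(N)$ is defined in the same way. Since $p$ is invariant and vanishes on brackets,
$$
\chi(e^ug)=p(u)\in\Omega^{2n-1}(N)
$$
is a group homomorphism. The formula for the derivative of the exponential map gives $k^{-1}d_pk=k^{-1}dk-\chi(k)\otimes c$. Hence $\chi(k)$ is closed for $k\in DG(N)$. Writing $(k,\alpha)$ for $ke^{\alpha\otimes c}$, we obtain
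$$
D_pG(N)=\{(k,\alpha)\in DG(N)\times\Omega^{2n-2}(N);\ d\alpha=\chi(k)\},
$$
a subgroup of the direct product.

We use the following results of \cite[\S\S 6.3, 6.4]{AS}. There is a section $\mu:G(N)\to DG(N)$ which commutes with pull-backs and satisfies $\mu(1)=1$ and $\chi(\mu(g))=\pm g^*\eta_p$. The sign is universal and will play no role. The map
\begin{equation}\label{eq:chart}
G(N)\times\SA(N,J)\to DG(N),\qquad (g,v)\mapsto \mu(g)e^v,
\end{equation}
is a bijection. Let $\kappa$ be a contracting homotopy of $J$. Then $v=d\kappa v$, and therefore
\begin{equation}\label{eq:chi}
\chi(\mu(g)e^v)=\pm g^*\eta_p+d\,p(\kappa v).
\end{equation}

Let $I=[0,1]$. A \emph{path} in $DG(M)$ is an element of $DG(M\times I)$. A \emph{homotopy} of paths is an element of $DG(M\times I\times I)$ whose restrictions to $M\times\{0\}\times I$ and $M\times\{1\}\times I$ are pulled back from $M$. The group $\widetilde{DG}(M)$ consists of paths starting at $1$, modulo homotopy, and $\widetilde{D_pG}(M)$ is defined likewise.

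\subsection{The central extension}
Let $\Pi_M(p)\subset H^{2n-3}(M,\R)\subset\z_M$ be the set of classes
$$
\int_{I\times I}g^*\eta_p,\qquad g:M\times I\times I\to G,\quad g|_{M\times\partial(I\times I)}=1.
$$
Denote the cohomology suspension by $\sigma^*$. Then $\Pi_M(p)$ is the set of pull-backs of $\sigma^*\sigma^*\eta_p$ under maps $M\to\Omega^2G$. Since this class is primitive, $\Pi_M(p)$ is a group.

\begin{thm}\label{thm:ext}
For every manifold $M$, there is a central extension of groups
\begin{equation}\label{eq:grp}
1\to \z_M/\Pi_M(p)\to\widetilde{D_pG}(M)\to\widetilde{DG}(M)\to 1.
\end{equation}
\end{thm}

\begin{proof}
Let $k\in DG(N\times I)$, and let $(k_0,\alpha_0)\in D_pG(N)$ be a lift of its restriction to $t=0$. By the Poincar\'e lemma,
\begin{equation}\label{eq:lift}
\alpha=\alpha_0+\int_0^t\iota_{\partial_t}\chi(k)\,dt
\end{equation}
defines a lift $(k,\alpha)$. For $N=M$, this shows that paths lift, so the last map in \eqref{eq:grp} is onto. For $N=M\times I$, it shows that homotopies lift, because the integrand vanishes on faces where $k$ is pulled back from $M$. Hence every element of the kernel is represented by a path $(1,\alpha)$.

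Such paths are central. Modulo homotopies of the form $(1,\beta)$, they are classified by $\int_I\alpha\in\z_M$. This is the path description of $\CA(M,\R c)=\z_M$ in \cite[\S 7.1]{AS}. It remains to decide when $(1,\alpha)$ is null-homotopic in $D_pG(M)$.

Let $(k,\beta)$ be a null-homotopy, and write $k=\mu(g)e^v$. On $M\times\partial(I\times I)$ we have $g=1$ and $v=0$. The form $\beta$ restricts to $\alpha$ on one face and to zero on the other three. By the Stokes formula and \eqref{eq:chi}, we have in $\z_M$
$$
\int_I\alpha=\pm\int_{I\times I}\chi(k)=\pm\int_{I\times I}g^*\eta_p\in\Pi_M(p).
$$
Conversely, let $g$ be as in the definition of $\Pi_M(p)$. Applying \eqref{eq:lift} to $k=\mu(g)$ and $\alpha_0=0$, we get a null-homotopy of a path $(1,\alpha)$ with $\int_I\alpha=\pm\int_{I\times I}g^*\eta_p$.
\end{proof}

For $M=S^{2n-3}$ we have $\z_M=\R$, and we recover the theorem of \cite{AS}.

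\subsection{Lie group structure}
Let $M$ be closed. The group of all expressions $e^ug$ is a Fr\'echet Lie group, and $(g,v)\mapsto\mu(g)e^v$ identifies it with the manifold $G(M)\times(\Omega(M)\otimes D\g^{<0})^0$. By \eqref{eq:chart}, $DG(M)$ is a Lie subgroup with Lie algebra $\kk=\SA(M,D\g)\cong\CA(M,D\g)$, and it is homotopy equivalent to $G(M)$. Let $K$ be its identity component. By \cite[\S 7.2]{AS}, $\widetilde{DG}(M)$ is the product of $\SA(M,J)$ and the set of homotopy classes of paths in $G(M)$ starting at $1$. So it is the universal cover $\widetilde K$.

Put $\hat\kk=\CA(M,D_p\g)$. A contracting homotopy of $D\g$ gives a continuous linear section of $\hat\kk\to\kk$.

\begin{thm}\label{thm:lie}
Let $M$ be a closed manifold.
\begin{enumerate}[1.]
\item Let $\Gamma\subset\z_M$ be a discrete subgroup. The extension \eqref{eq:alg} integrates to a central Lie group extension of $K$ by $\z_M/\Gamma$ if and only if $\Pi_M(p)\subset\Gamma$. The same holds for $\widetilde K$.
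\item If $\Pi_M(p)$ is discrete, then \eqref{eq:grp} is an extension of Fr\'echet Lie groups integrating \eqref{eq:alg}.
\item The group $\Pi_M(p)$ is discrete if and only if $H^{2n-3}(M,\R)=0$ or $\Pi_{S^{2n-3}}(p)$ is discrete.
\end{enumerate}
\end{thm}

\begin{proof}
We use Neeb's criterion \cite[\S 7]{N}. A topologically split central extension of the Lie algebra of a connected Lie group integrates to an extension by $\z/\Gamma$ if and only if two conditions hold: the adjoint action on the extended algebra integrates to the group, and the left-invariant 2-form defined by the cocycle has its spherical periods in $\Gamma$.

The first condition is always satisfied here. For $k\in DG(M)$ the element $k^{-1}d_pk$ is central, so $\Ad_k$ commutes with $d_p$ and acts on $\hat\kk$. The derivative of this action is the adjoint action, since $[da,b]-[a,db]$ is exact.

To compute the periods, let $S$ be a surface and let $k\in DG(M\times S)$. Write $k=\varphi\, e^{u_1+u_2}$, where $\varphi:S\to DG(M)$ is a smooth map and $u_i$ is an $i$-form on $S$ with values in $(\Omega(M)\otimes D\g)^{-i}$. Write $d=d_S+d'$. The components of $k^{-1}dk=0$ of degrees $1$ and $2$ along $S$ give
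$$
\varphi^{-1}d_S\varphi+d'u_1=0,\qquad d_Su_1+\tfrac12[u_1,d'u_1]+d'u_2=0.
$$
We view $u_1=ds^i\otimes a_i$ as a 1-form with values in $\hat\kk$. Since $d'u_1=-ds^i\otimes da_i$, the first equation says that $u_1$ lifts $\varphi^{-1}d_S\varphi$. For $b\in(\Omega(M)\otimes D\g)^{-2}$, we have $db=p(b)\otimes c$ in $\hat\kk$. So the second equation reads
\begin{equation}\label{eq:curv}
d_Su_1+\tfrac12\{u_1,u_1\}=-p(u_2)\otimes c .
\end{equation}
Here $p(u_2)$ is the component of $\chi(k)$ of degree $2$ along $S$.

Let $S=S^2$. The period of $\varphi$ is the integral of the curvature of the lift of $\varphi^{-1}d_S\varphi$ given by a linear section. Two lifts differ by a $\z_M$-valued 1-form, so we may use $u_1$ instead. Thus the period is $-\int_S\chi(k)$. Every class in $\pi_2(K)$ comes from $k=\mu(g)$, for a map $g:M\times S^2\to G$ equal to $1$ over the base point of $S^2$. Hence the period group is $\Pi_M(p)$, which proves the first statement.

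For the second statement, let $\widehat K$ be the extension of $\widetilde K$ by $\z_M/\Pi_M(p)$. Take $S=I$ or $S=I\times I$, and let $(k,\alpha)\in D_pG(M\times S)$ be trivial over the origin. Let $\alpha_1$ be the component of $\alpha$ of degree $1$ along $S$. By \eqref{eq:curv} and $d\alpha=\chi(k)$, the $\hat\kk$-valued form $u_1+\alpha_1\otimes c$ is flat. It is the logarithmic derivative of a unique based map $S\to\widehat K$: take any smooth lift of $\varphi$, and correct it by the primitive of a closed $\z_M$-valued 1-form.

This construction respects products, because $u_1$ for a product $kk'$ is $\Ad_{\varphi'}^{-1}u_1+u_1'$. For a homotopy, the resulting map is constant on $\{0\}\times I$ and $\{1\}\times I$. So taking end points defines a homomorphism $\widetilde{D_pG}(M)\to\widehat K$. It induces isomorphisms on the kernel and on the quotient in \eqref{eq:grp}, and is therefore an isomorphism.

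For the third statement, put $Y=\Omega^2G$. Let $F$ be the quotient of $H_{2n-3}(Y,\Z)$ by decomposable elements, taken modulo torsion. The class $\sigma^*\sigma^*\eta_p$ is a functional on $F$; let $B\subset\R$ be its image. The space $Y$ is a connected $H$-space of finite type, so rationally it is a product of Eilenberg-MacLane spaces. It follows that the homomorphism $[M,Y]\to\Hom(H_{2n-3}(M,\Z),F)$ has finite cokernel. Hence $\Pi_M(p)$ has finite index in $\Hom(H_{2n-3}(M,\Z),B)$. Applying this to $M$ and to the sphere gives the claim.
\end{proof}

\section{Primitive classes and homology suspension}

In this Section, we determine the image of the homology suspension $\sigma:H_i(\Omega X)\to H_{i+1}(X)$ for a class of spaces which includes loop groups. From now on, coefficients are integral unless indicated, and $\ell$ denotes a prime. We write $P$ and $Q$ for the primitives and the indecomposables of a Hopf algebra. Recall that $\sigma$ vanishes on decomposables and takes values in primitives.

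\begin{thm}\label{thm:susp}
Let $X$ be a simply connected loop space whose homology is of finite type, torsion-free and concentrated in even degrees. Then, for all $m\geq1$,
$$
\sigma\big(H_{2m-1}(\Omega X)\big)=PH_{2m}(X).
$$
\end{thm}

We shall use three classical results. All spaces and Hopf algebras in them are connected and of finite type.
\begin{enumerate}[(A)]
\item (Milnor and Moore \cite{MM}.) For a commutative and cocommutative graded Hopf algebra over $\F_\ell$, the map $P\to Q$ is bijective in odd degrees. If $\ell$-th powers vanish in positive degrees of the dual algebra, then the Hopf algebra is the restricted enveloping algebra of $P$.
\item (Browder \cite{Br2}; see also \cite{Kane}.) For a simply connected $H$-space $X$, the map $\sigma^*:QH^{i+1}(X,\F_\ell)\to PH^i(\Omega X,\F_\ell)$ is injective for even $i$, and surjective unless $i\equiv-2 \bmod 2\ell$. For odd $\ell$, the cokernel is spanned by transpotence elements. These have degrees $\ell^k\deg x-2$, where $\F_\ell[x]/(x^{\ell^k})$ is a factor in a Borel decomposition of $H^*(X,\F_\ell)$.
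\item (Browder \cite[\S 6]{Br1}.) Let $(E^r,\beta)$ be the mod $\ell$ homology Bockstein spectral sequence of an $H$-space, and let $y\in E^r$ be a nonzero primitive boundary of even degree. Then either $y^\ell\neq0$, or the dual algebra $E_r$ has an element $\bar y$ with $\langle \bar y,y\rangle\neq0$ and $\bar y^\ell\neq0$.
\end{enumerate}

Let $X$ be as in the Theorem, and put $Y=\Omega X$. By (B), odd primitives of $H^*(Y,\F_\ell)$ are suspensions, and there are no nonzero primitives of degree divisible by $2\ell$.

\begin{prop}\label{prop:frob}
All $\ell$-th powers vanish in positive degrees of $H^*(Y,\F_\ell)$.
\end{prop}

\begin{proof}
Let $x$ have minimal positive degree among the elements with $x^\ell\neq0$. By minimality, $x^\ell$ is primitive. So $\deg x$ is odd, and hence $\ell=2$. By (A), $x$ is the sum of a suspension $\sigma^*w$ and a decomposable element. Using minimality again, we get
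$$
x^2=(\sigma^*w)^2=\sigma^*Sq^{\deg x}w.
$$
The right-hand side vanishes since $X$ has no odd cohomology. This is a contradiction.
\end{proof}

Let $(E^r,\beta)$ be the Bockstein spectral sequence of $Y$. Its pages are commutative and cocommutative Hopf algebras. Since $H_*(X)$ is torsion-free, the suspension induces maps $\sigma:E^r\to H_*(X,\F_\ell)$ which vanish on boundaries and on decomposables.

\begin{prop}\label{prop:inj}
For every $r$, the map $\sigma$ is injective on $Q_{\rm odd}E^r$.
\end{prop}

\begin{proof}
For $r=1$, this is dual to the statement that odd primitives are suspensions. Assume that it holds for $E=E^r$.

By Proposition \ref{prop:frob}, $\ell$-th powers vanish in the dual of $E$. By (A), $E$ is the restricted enveloping algebra of $P=PE$. Let $E_0$ be the subalgebra generated by $P_{\rm even}$. By the Poincar\'e-Birkhoff-Witt theorem, $E$ is a free $E_0$-module on the square-free monomials in any basis of $P_{\rm odd}$. For $y\in P_{\rm even}$, the element $\beta y$ is an odd primitive in the kernel of $\sigma$, so it is zero. Thus $\beta$ vanishes on $E_0$.

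Let $W\subset P_{\rm even}$ be the span of the elements
$$
(\beta x)^{\ell^k}=\beta\big(x(\beta x)^{\ell^k-1}\big),\qquad x\in P_{\rm odd},\ k\geq0.
$$
It consists of primitive boundaries. By (C), the $\ell$-th power map is injective on $W$. Choose homogeneous $x_i\in P_{\rm odd}$ such that the $y_i=\beta x_i$ form a basis of the cokernel of this map. Then the elements $y_i^{\ell^k}$ form a basis of $W$. Extending it to a basis of $P_{\rm even}$, we see that the $y_i$ generate a polynomial algebra over which $E_0$ is free.

Let $B$ be the subalgebra generated by $E_0$ and the $x_i$. As a complex, it is the Koszul complex of the regular sequence $(y_i)$ in $E_0$. Hence $H(B)=E_0/(y_i)$ is concentrated in even degrees.

Complete the $x_i$ to a basis of $P_{\rm odd}$ by elements $x'_j$. Since $\beta x'_j\in W\subset\beta B$, there are $b_j\in B$ such that $z_j=x_j'-b_j$ are cycles. The algebra $E$ is a free $B$-module on the square-free monomials in the $z_j$. So $E^{r+1}$ is a free $H(B)$-module on the same monomials, and $Q_{\rm odd}E^{r+1}$ is spanned by the classes of the $z_j$. The $z_j$ are linearly independent in $Q_{\rm odd}E$, so the $\sigma z_j$ are linearly independent. This is the statement for $E^{r+1}$.
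\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:susp}]
Let $S\subset PH_{2m}(X)$ be the image of $\sigma$. In each degree the spectral sequence stabilizes at $E^\infty=(H_*(Y)/{\rm torsion})\otimes\F_\ell$. By Proposition \ref{prop:inj}, the image of $S$ in $H_{2m}(X,\F_\ell)$ has dimension
$$
\dim Q_{2m-1}E^\infty\geq\dim QH_{2m-1}(Y,\Q)=\dim\pi_{2m}(X)\otimes\Q={\rm rank}\,PH_{2m}(X).
$$
Hence $S$ maps onto $PH_{2m}(X)\otimes\F_\ell$. This holds for every $\ell$, so $S=PH_{2m}(X)$.
\end{proof}

\section{The period group $\Pi(p)$}

The universal cover of a connected Lie group is homotopy equivalent to a maximal compact subgroup, which is a product of simple groups. The groups $\Pi_M(p)$, $\Pi(p)$ and $\Pi^{\ori}(p)$ are the sums of the corresponding groups for the restrictions of $p$ to the factors. In the rest of the paper we therefore take $G$ compact, simple and simply connected. We put $m=n-1$.

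\subsection{Two lattices in the homology of $\Omega G$}
By Bott's theorem, $\Omega G$ satisfies the assumptions of Theorem \ref{thm:susp}. Put
$$
P_m=PH_{2m}(\Omega G),\qquad Q_m=QH_{2m}(\Omega G)/{\rm torsion}.
$$
Then $P_m$ is a sublattice of finite index in $Q_m$. Their common rank is the multiplicity of $m$ as an exponent of $G$. It is at most one unless $G=\Spin(2n)$. The class $\sigma^*\eta_p$ is a functional on $Q_m$, and we have
\begin{equation}\label{eq:lattices}
\Lambda(p)=\langle\sigma^*\eta_p,Q_m\rangle,\qquad \Pi(p)=\langle\sigma^*\eta_p,P_m\rangle.
\end{equation}
The first equality is the definition of $\Lambda(p)$. The second follows from Theorem \ref{thm:susp}, since every homology class of $\Omega^2G$ is carried by a finite complex, and every finite simplicial complex is a retract of a closed manifold.

We identify $p$ with its Chern-Weil class in $H^{2n}(BG,\R)$, so that $\sigma^*p=\pm\eta_p$. Thus $\Pi(p)$ is the set of characteristic numbers defined by $p$ for $G$-bundles over triple suspensions.

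The group $\Lambda(p)$ is computed as follows. Let $T$ be a maximal torus, and let $\lambda$ be a coweight, so that $e^\lambda$ is central. Consider the map
$$
\gamma_\lambda:G/T\to\Omega G,\qquad \gamma_\lambda(gT)(t)=ge^{t\lambda}g^{-1}e^{-t\lambda}.
$$
It factors through the adjoint orbit of $\lambda$. Suppose that every root takes the value $1$ on some Weyl conjugate of $\lambda$. Then the homology of this orbit generates the ring $H_*(\Omega G)$ \cite{Bott}, and so it maps onto $Q_m$. The bundle over $S^2\times G/T$ with clutching function $ge^{t\lambda}g^{-1}$ has Chern roots $x+x(\lambda)\omega$, where $x$ runs over the weights and $\omega$ generates $H^2(S^2)$. Therefore
\begin{equation}\label{eq:bott}
\gamma_\lambda^*\sigma^*\eta_p=\pm p_\lambda ,
\end{equation}
where $p_\lambda$ is the derivative in the direction $\lambda$ of the restriction of $p$ to the Cartan subalgebra. One can always take for $\lambda$ the sum of the fundamental coweights. By \cite{BGG}, $\Lambda(p)$ is then generated by the numbers $\partial_wp_\lambda$, where $\partial_w$ runs over the divided difference operators of length $m$.

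\begin{thm}\label{thm:all}
Let $G$ be compact, simple and simply connected, and let $p\in(S^n\g^*)^\g$. Then $\Pi(p)=(n-1)\Lambda(p)$, except in the following cases:
$$
\begin{array}{ll}
G=E_6,\ n=5: & \Pi(p)=2\Lambda(p),\\
G=E_6,\ n=9: & \Pi(p)=4\Lambda(p),\\
G=E_7,\ n=10: & \Pi(p)=3\Lambda(p),\\
G=\Spin(2n),\ n\geq4: & \Pi(p)=(n-1)\Lambda(p)+\Z\int_{S^{2n}}p(TS^{2n}).
\end{array}
$$
\end{thm}

The proof occupies the rest of this Section. We may assume that $m$ is an exponent. When the rank is one, we write $d=[Q_m:P_m]$, so that $\Pi(p)=d\,\Lambda(p)$. Let $u\in H_2(\Omega G)$ and $y\in H^2(\Omega G)$ be dual generators. The first step uses the Dynkin operator of a graded Hopf algebra.

\begin{prop}\label{prop:newton}
~
\begin{enumerate}[1.]
\item We have $mQ_m\subset P_m$.
\item If $m>1$ is a power of $\ell$ and $u^m\equiv0\bmod\ell$, then $(m/\ell)Q_m\subset P_m$.
\item If $\ell$ does not divide $m$, every nonzero primitive class in $H^{2m}(\Omega G,\F_\ell)$ pairs nontrivially with $P_m$.
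\end{enumerate}
\end{prop}

\begin{proof}
Let $h_i$ be the projection of $H_*(\Omega G)$ to degree $2i$. These maps commute under convolution. Over $\Q$, the Hopf algebra is the symmetric algebra on its primitives. Let $\pi_i$ be the projection to the primitives of degree $2i$. In the convolution algebra we have
$$
\sum_{i\geq0}h_it^i=\exp\sum_{i\geq1}\pi_it^i.
$$
So $s_m=m\pi_m$ is the Newton polynomial which expresses the $m$-th power sum through complete symmetric functions $h_i$. It has integer coefficients. Hence $s_m$ maps $H_{2m}(\Omega G)$ to $P_m$. Convolution products of two or more $h_i$ with $i>0$ take decomposable values, so $s_m(x)\equiv mx$ modulo decomposables. This proves the first and third statements.

If $m$ is a power of $\ell$, then $s_m\equiv h_1^m\bmod\ell$, and $h_1^m(x)$ is an integer multiple of $u^m$. Under the assumption of the second statement, $s_m(x)/\ell$ is thus an integral primitive class.
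\end{proof}

\subsection{Classical groups}
For any unitary representation $V$ of $G$, we have
\begin{equation}\label{eq:chern}
\Pi(c_n(V))\subset m\Z.
\end{equation}
Indeed, by Bott periodicity a vector bundle $E$ over $\Sigma^3M$ corresponds to a class $\xi\in \widetilde K(\Sigma M)$, and $\ch_n(E)$ corresponds to $\ch_m(\xi)$. On a suspension we have $c_k=\pm(k-1)!\ch_k$. So $c_n(E)$ corresponds to $\pm m\,c_m(\xi)$ modulo torsion.

\subsubsection{$G=SU(N)$ and $G=Sp(N)$}
Let $V$ be the defining representation. For every $\ell$, the class $\sigma^*c_n(V)$ is a generator of the exterior algebra $H^*(G,\F_\ell)$. By (B), its suspension is nonzero. Hence $\Lambda(c_n(V))=\Z$. By \eqref{eq:chern} and Proposition \ref{prop:newton}, $d=m$.

\subsubsection{$G=\Spin(N)$ with $N\geq7$, $N\neq2n$}
Here $m$ is odd and $m\leq N-2$. In the standard coordinates $x_i$, take $\lambda=(1,0,\dots,0)$. Its orbit is the quadric of complex dimension $N-2$, with hyperplane class $\pm x_1$. For $V=\mathbb{C}^N$, we have $c_n(V)=\pm\frac2n\sum x_i^n$ modulo products of invariants. By \eqref{eq:bott}, the corresponding class on the quadric is $\pm2x_1^m$. It takes the value $\pm4$ on a linear section, so $\Lambda(c_n(V))$ is $2\Z$ or $4\Z$. Since $m$ is odd, we again obtain $d=m$.

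\subsubsection{$G=\Spin(2n)$}
The lattice $Q_m$ is generated by the classes $b_\pm$ of the two families of linear subspaces $\CP^m$ in the quadric. The Euler class $e=x_1\cdots x_n$ gives the class $x_2\cdots x_n$, which takes opposite values $\pm1$ on $b_+$ and $b_-$. For even $n$, the rank of $Q_m$ is two, and $c_n(V)$ takes the same value $\pm2$ on $b_+$ and $b_-$. For odd $n$, the rank is one and $b_-=-b_+$.

The bundle $TS^{2n}$ has Euler number $2$ and is stably trivial. So it defines the element $\pm(b_+-b_-)\in P_m$. We have to show that the inclusion
$$
mQ_m+\Z(b_+-b_-)\subset P_m
$$
is an equality. Let $n$ be even and $ib_++jb_-\in P_m$. By \eqref{eq:chern}, the odd number $m$ divides $i+j$, as required.

For odd $n$, the left-hand side is $2Q_m$. So it suffices to show that $w_{2n}=0$ for bundles over a triple suspension. Since products vanish and $m$ is even, the Wu formula gives $w_{2n}=Sq^mw_{m+2}$. The class $w_{m+2}$ is the triple suspension of a class of degree $m-1$, so $Sq^m$ annihilates it.

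\subsection{Exceptional groups}
Every exponent $m>1$ of an exceptional group is a prime power $\ell^k$. It is a prime, except for $m=4,8$ for $E_6$ and $m=9$ for $E_7$. We use the known cohomology of these groups \cite{MT,Mi}. In each case, $QH^{2m+1}(G,\F_\ell)$ is spanned by
$$
\PP^{\ell^{k-1}}\cdots\PP^\ell\PP^1x_3 ,
$$
where $x_3$ generates $H^3$, and $\PP^i=Sq^{2i}$ if $\ell=2$. By (B), it follows that $PH^{2m}(\Omega G,\F_\ell)$ is spanned by $y^m$.

Let $y_m\in H^{2m}(\Omega G)$ be a generator of $\Hom(Q_m,\Z)$. Its reduction mod $\ell$ is primitive and nonzero, so it is a nonzero multiple of $y^m$. In particular, $y^m\not\equiv0 \bmod \ell$. Products vanish on $P_m$, and hence $\ell$ divides $d$. If $m$ is prime, Proposition \ref{prop:newton} gives $d=m$.

In the three remaining cases, $1$ is the only exponent not exceeding $\ell$. So $H_{2\ell}(\Omega G)$ has rank one. Since $y^\ell\not\equiv0\bmod\ell$ and $\langle y^\ell,u^\ell\rangle=\ell!$, we have $u^\ell\equiv0\bmod\ell$. By Proposition \ref{prop:newton}, $d$ divides $m/\ell$. Thus $d=2$ for $E_6$ and $m=4$, and $d=3$ for $E_7$ and $m=9$.

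It remains to show that $4$ divides $d$ for $E_6$ and $m=8$. Write $y_4=y^4+2a$ and $y_8=y_4^2+2b$. Since $y$, $y_4$ and $y_8$ are primitive, the reduced coproducts of $a$ and $b$ are
$$
\bar\Delta a=-(2y^3\otimes y+3y^2\otimes y^2+2y\otimes y^3),\qquad \bar\Delta b=-y_4\otimes y_4.
$$
Modulo $2$, this gives $\bar\Delta(a^2)=y^4\otimes y^4=\bar\Delta b$. So $b-a^2$ is primitive mod $2$, and hence a multiple of $y^8$. Thus $b$ is decomposable mod $2$ and takes even values on $P_8$. Therefore $y_8$ maps $P_8$ to $4\Z$. This completes the proof of Theorem \ref{thm:all}. \qed

\section{Central extensions by a circle}

In this Section, $M$ is a closed oriented manifold of dimension $2n-3=2m-1$. Let $P_m^{\ori}\subset P_m$ be the subgroup of classes $\sigma f_*[M]$, for all such $M$ and all $f:M\to\Omega^2G$. Since $\Omega^2G$ is connected, connected sums allow us to take $M$ connected. Hence
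$$
\Pi^{\ori}(p)=\langle\sigma^*\eta_p,P_m^{\ori}\rangle .
$$

\begin{thm}\label{thm:or}
Let $G$ be compact, simple and simply connected, and let $p\in(S^n\g^*)^\g$. Then $\Pi^{\ori}(p)=\Pi(p)$, except in the following cases:
$$
\begin{array}{ll}
(G,n)=(G_2,6),\ (F_4,12),\ (E_6,12),\ (E_7,18),\ (E_8,24): & \Pi^{\ori}(p)=3\,\Pi(p),\\
(G,n)=(E_8,30): & \Pi^{\ori}(p)=15\,\Pi(p).
\end{array}
$$
\end{thm}

We first give a geometric description of $P_m$ in type $E$. Then we find the obstructions which account for the exceptions.

\subsection{Cycles for the groups of type $E$}
Let $\theta$ be the highest root of $G$, and let $h$ be the Coxeter number. The adjoint orbit $B$ of $\theta^\vee$ is a flag variety of complex dimension $2h-3$. The group $\Omega G$ is homotopy equivalent to the affine Grassmannian, which has only even cells. For any $G$, one of its Schubert varieties is the Thom space of a line bundle over $B$ with Chern class $\pm\theta$ \cite{LM}.

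Let $Z\to B$ be the unit circle bundle of this line bundle. Over $Z$ the line bundle becomes trivial, and we obtain a map
$$
\iota:\Sigma^2Z_+\to\Omega G.
$$
By the Gysin sequence, $H^{\rm even}(Z)=H^*(B)/(\theta)$, and $H_{2j}(Z)$ is the kernel of the cap product with $\theta$ on $H_{2j}(B)$. So $\iota$ embeds $H_{2j}(Z)$ in $H_{2j+2}(\Omega G)$ as a direct summand. In the same way, the map $H^{2j+2}(\Omega G,\F_\ell)\to H^{2j}(Z,\F_\ell)$ is onto. For $j\leq h-2$, the hard Lefschetz theorem shows that $H_{2j-1}(Z)$ is finite, and hence isomorphic to the torsion of $H^{2j}(Z)$.

For type $E$, the rings $H^*(B)$ are given in \cite[Theorems 3, 6, 7]{DZ}, where $\theta$ is the generator of degree two. (See also \cite{J} for the additive cohomology of $Z$.) Invert $2$ and consider degrees $2j\leq2h-4$. Then $H^{\rm even}(Z)$ has the following presentation, with $\deg a_i=2i$.
\begin{center}
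\begin{tabular}{c|l|l|l}
$G$ & generators & relations & odd homology of $Z$\\ \hline
$E_6$ & $a_3,\ a_4$ & $3a_4^2,\ \ a_3^3$ & $H_{15}=\Z/3$\\
$E_7$ & $a_4,\ a_6$ & $3a_6^2-a_4^3,\ \ 3a_4^2a_6$ & $H_{27}=\Z/3$\\
$E_8$ & $a_6,\ a_{10}$ & $3a_{10}^2,\ \ 5a_6^4$ & $H_{39}=H_{51}=\Z/3,\ H_{47}=\Z/5$
\end{tabular}
\end{center}
The last column lists all nonzero odd groups in this range. For each exponent $m$, the group $H^{2m-2}(Z,\Z[\frac12])$ is free of rank one.

\begin{prop}\label{prop:Z}
Let $G$ be of type $E$, and let $m$ be an exponent. Then $\iota$ induces an isomorphism $H_{2m-2}(Z)\to P_m$. It takes classes represented by closed oriented manifolds to $P_m^{\ori}$.
\end{prop}

\begin{proof}
The image is a direct summand of rank one in $H_{2m}(\Omega G)$. It comes from a suspension, so it lies in $P_m$, which also has rank one. Hence it equals $P_m$. If a class is represented by $N\to Z$, its image is represented by the adjoint map $S^1\times N\to\Omega^2G$.
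\end{proof}

\subsection{Obstructions}
The action of the Steenrod algebra on the loop homology of exceptional groups at odd torsion primes was studied by Hamanaka, Hara and Kono \cite{HH,HHK}. We give a direct proof of the facts that we need.

\begin{prop}\label{prop:P1}
Let $(G,m,\ell)$ be one of the triples
$$
(G_2,5,3),\ (E_6,11,3),\ (E_8,29,3),\ (E_8,29,5),\ (E_7,17,3),\ (E_8,23,3),
$$
and let $z$ be a generator of $P_m$. Then $\langle\PP^1t,z\rangle\neq0$ for some $t\in H^*(\Omega G,\F_\ell)$.
\end{prop}

\begin{proof}
In the first four cases, put $q=m-\ell+1$. Its values are $3,9,27,25$, so $q$ is a power of $\ell$. The generators of $H^*(G,\F_\ell)$ are known \cite{MT,Mi}. For $G_2$, they have degrees $3$ and $11$. In the other three cases, the odd generators have degrees at most $17$, $47$ and $47$. The even generators have height $\ell$. Their degrees are $8$ for $E_6$, $8$ and $20$ for $E_8$ at $\ell=3$, and $12$ for $E_8$ at $\ell=5$. By (B),
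\begin{equation}\label{eq:gap}
PH^{2j}(\Omega G,\F_\ell)=0\quad\text{for } j\geq q,\ j\neq m.
\end{equation}

Let $L$ be the line bundle on $\Omega G$ with Chern class $\pm y$ whose restriction to the zero section $B$ of the Thom space is ample. This restriction has weight $\theta$. We claim that $L^q\neq1$ in $K(\Omega G)/\ell$. By the Borel-Weil theorem and the Weyl dimension formula, the holomorphic Euler characteristic of $L^q$ on $B$ is
$$
\prod_{\alpha>0}\Big(1+\frac{q\langle\theta,\alpha^\vee\rangle}{{\rm ht}(\alpha^\vee)}\Big).
$$
All heights are at most $h-1=m<2q$. The number of coroots of height $q$ equals the number of exponents $\geq q$, which is one. The factors of the other coroots are congruent to $1$ mod $\ell$. The remaining factor $1+\langle\theta,\alpha^\vee\rangle$ equals $3$ for $G_2$, where $\alpha=\theta$. It equals $2$ for $E_6$ and $E_8$, where $\alpha\neq\theta$ and the roots orthogonal to $\theta$ have heights at most $5$ and $17$. So the Euler characteristic is not $1$ mod $\ell$. By the Riemann-Roch theorem it is a homomorphism $K(B)\to\Z$, and the claim follows.

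The associated graded of $K(\Omega G)/\ell$ for the skeleton filtration is $H^*(\Omega G,\F_\ell)$. The element $\xi=L^q-1=(L-1)^q$ of this ring has filtration at least $2q$. Its coproduct is $\xi\otimes1+1\otimes\xi+\xi\otimes\xi$, so its leading term is primitive. By \eqref{eq:gap}, this term has degree $2m$. Thus in $K(\Omega G)$ we have
$$
(L-1)^q=\zeta+\ell\,\tau,
$$
where $\zeta$ has filtration $2m$, the class $\ch_m\zeta$ is primitive and nonzero mod $\ell$, and $\tau$ has filtration at least $2q$.

Apply $\ch_m$ and evaluate on $z$. The left-hand side gives zero, because $\langle y^m,z\rangle=0$. By the third part of Proposition \ref{prop:newton}, $\langle\ch_m\zeta,z\rangle$ is prime to $\ell$. By the integrality theorem of Adams \cite{Ad}, the class $\ell\ch_{q+\ell-1}\tau$ is $\ell$-integral and reduces to $\pm\PP^1\ch_q\tau$. Hence $t=\ch_q\tau$ has the required property.

We turn to the last two cases. Let $G$ be of type $E$, let $\ell=3$, and let $m$ be any exponent. The map $\iota^*$ commutes with $\PP^1$ and is onto in even degrees. By Proposition \ref{prop:Z}, a class $t$ as above exists if and only if
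$$
\PP^1:H^{2m-6}(Z,\F_3)\to H^{2m-2}(Z,\F_3)
$$
is nonzero.

For $E_8$, the case $m=29$ gives $\PP^1(a_6a_{10}^2)\neq0$. Since $\PP^1a_6\in H^{16}(Z,\F_3)=0$, we get $\PP^1(a_{10}^2)\neq0$. This is the case $m=23$.

For $E_7$, the generators of $H^*(E_7,\F_3)$ in degrees $11$ and $15$ satisfy $\PP^1x_{11}=x_{15}$ \cite{MT,Mi}. By (B) and Proposition \ref{prop:newton}, $\sigma^*x_{15}$ pairs nontrivially with $P_7$. So the criterion for $m=7$ gives $\PP^1a_4=\pm a_6$. The class $\PP^1a_6$ is a multiple of $a_4^2$, and $a_4^3=0$ mod $3$. Therefore $\PP^1(a_4^2a_6)=\pm2a_4a_6^2\neq0$, which is the case $m=17$.
\end{proof}

\begin{prop}\label{prop:obstr}
In the six cases of Proposition \ref{prop:P1}, we have $P_m^{\ori}\subset\ell P_m$.
\end{prop}

\begin{proof}
For a closed oriented manifold $M$ and an odd prime $\ell$, the Wu class of $\PP^1$ is a polynomial in the Pontryagin classes. So there is an integral class $v\in H^{2\ell-2}(M)$ with $\langle\PP^1a,[M]\rangle=\langle a,v\cap[M]\rangle$ for all $a\in H^*(M,\F_\ell)$. For $f:M\to\Omega^2G$, we obtain
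$$
\langle\PP^1t,\sigma f_*[M]\rangle=\pm\langle t,\sigma f_*(v\cap[M])\rangle.
$$
The class $\sigma f_*(v\cap[M])$ lies in $P_{m-\ell+1}$. The values of $m-\ell+1$ are $3,9,27,25,15,21$, and none of them is an exponent of the corresponding group. Hence the right-hand side vanishes, and the statement follows from Proposition \ref{prop:P1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:or}]
By Thom's theorem \cite{T}, every homology class has an odd multiple represented by a closed oriented manifold. So the index of $P_m^{\ori}$ in $P_m$ is odd. We compute it group by group.

Let $G=SU(N)$ with $N\geq n$. The map $\Omega^2SU(N)\to\Omega^2SU\simeq U$ is $(2N-2)$-connected, and $c_n=\pm m!\ch_n$ on suspensions. Hence, for connected $M$,
\begin{equation}\label{eq:K}
\Pi_M(c_n)=m!\int_M\ch\,K^{-1}(M).
\end{equation}
Take $M=S^1\times\CP^{m-1}$. The product of a generator of $K^{-1}(S^1)$ and the hyperplane bundle gives the period $m!/(m-1)!=m$. By Theorem \ref{thm:all}, $P_m^{\ori}=P_m$.

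The groups $P_m$ and $P_m^{\ori}$ make sense with any 2-connected space in place of $G$, and they are functorial. After inverting $2$, the groups $Sp(N)$, $\Spin(2N+1)$ and $F_4$ are direct factors, as spaces, of $SU(2N)$, $SU(2N+1)$ and $E_6$ respectively \cite{Ha}. Also $\Spin(2N)\simeq\Spin(2N-1)\times S^{2N-1}$, and the primitive classes of $H_*(\Omega S^{2N-1})$ are spherical. This proves $P_m^{\ori}=P_m$ for all classical groups. It also reduces $F_4$ to $E_6$, whose exponents have multiplicity one.

For the other groups we use the Atiyah-Hirzebruch spectral sequence for oriented bordism with $2$ inverted. Its coefficients are torsion-free and lie in degrees divisible by $4$. The first possible differential $d_5$ is annihilated by $3$, and no differential hits $H_0$. For $G_2$, this shows that three times any class in $H_9(\Omega^2G_2)$ is represented. Together with Proposition \ref{prop:obstr}, this gives index $3$ for $m=5$. The case $m=1$ is trivial.

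For type $E$, we use Proposition \ref{prop:Z} and the spectral sequence of $Z$. A differential on $H_{2m-2}(Z)$ can be nonzero only if $H_{2m-3-4k}(Z)\neq0$ for some $k\geq1$. By the table, the only possible sources and targets are
$$
\begin{array}{ll}
E_6:\ H_{20}\to H_{15}, & E_7:\ H_{32}\to H_{27},\\
E_8:\ H_{44}\to H_{39},\qquad & E_8:\ H_{56}\to H_{51},\ H_{47},\ H_{39}.
\end{array}
$$
So the index is $1$ outside the cases listed in the Theorem. It divides $3$ in the first three of these four cases, and it divides $45$ in the last. In view of Proposition \ref{prop:obstr}, it remains to exclude the factor $9$ for $E_8$ and $m=29$.

We localize at $3$. The oriented bordism spectrum is then a wedge of suspensions of the Brown-Peterson spectrum \cite{BP}, so we may work with $BP$. Its coefficients are $\Z_{(3)}[v_1,v_2,\dots]$, with $\deg v_1=4$ and $\deg v_2=16$. Let $Z'$ be the 55-skeleton of a minimal $3$-local cell structure on the simply connected space $Z$. Then $H_i(Z')=H_i(Z)$ for $i\leq55$, and the obstruction to representing a class in $H_{56}(Z)$ lies in $BP_{55}(Z')$.

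In the spectral sequence of $Z'$, the terms of even total degree are torsion-free and those of odd total degree are torsion. So the latter support no differentials, and $BP_{\rm odd}(Z')$ is generated over $BP_*$ by two classes $b_{39}$ and $b_{51}$. We have $3b_{39}=0$. By Propositions \ref{prop:Z} and \ref{prop:obstr} for $m=23$, a generator of $H_{44}(Z)$ supports a differential. Its only possible target is $v_1b_{39}$, so $v_1b_{39}=0$. Finally, $3b_{51}$ is a multiple of $v_1^3b_{39}$, and hence it is zero. Thus $3$ annihilates $BP_{55}(Z')$, and the index is $15$.
\end{proof}

\subsection{Example: the unitary groups}
Let $G=SU(N)$ and $p=k\,c_n$, where $2\leq n\leq N$ and $k\in\R$. Let $M$ be closed, connected and oriented of dimension $2n-3$. By Theorem \ref{thm:lie} and \eqref{eq:K}, the extension \eqref{eq:alg} integrates to an extension by $\R/\Z$ if and only if
$$
k\,(n-1)!\int_M\ch\xi\in\Z\qquad\text{for all }\xi\in K^{-1}(M).
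$$
For the sphere, this means $(n-1)!\,k\in\Z$. The condition holds for all $M$ if and only if $(n-1)k\in\Z$, and the single manifold $S^1\times\CP^{n-2}$ already forces this. The form $\eta_p$ is integral if and only if $k\in\Z$. For $n\geq4$ these three conditions are all different.

\end{document}
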